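\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title[Greedy butterfly routing with bounded queues]
{Bounded queues cannot slow greedy butterfly routing by more than a factor $2^{O(\sqrt{\log N})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study packets travelling to random destinations in an $N$-input butterfly with bounded queues. No packet is dropped, and a packet that finds the next queue full waits where it is. In 1992, Maggs and Sitaraman proved that greedy routing takes $O(\log N)$ steps when every input sends one packet. They left open the fully loaded case, where every input sends $\log N$ packets through FIFO queues of constant size. To our knowledge, no upper bound better than $O(N \log N)$ has been obtained in this case.

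We prove that $m$ packets per input are delivered within $m \, 2^{O(\sqrt{\log N})}$ steps with high probability, for every $m$, and that the saturation throughput per input is at least $2^{-O(\sqrt{\log N})}$. This holds for FIFO and for a wide class of non-predictive greedy protocols, even with queues of size one. Both quantities are thereby determined up to a factor $N^{o(1)}$. Whether FIFO achieves $O(\log N)$ steps in the fully loaded case remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the problem of bounded queues}

The butterfly connects $N = 2^n$ inputs to $N$ outputs, with a single route of length $n$ from each input to each output. The analysis of routing to random destinations goes back to Valiant and Brebner~\cite{VB81}, Aleliunas~\cite{Aleliunas82} and Upfal~\cite{Upfal84}. With unbounded queues it is well understood: if every input sends $n$ packets, in which case the butterfly is called \emph{fully loaded}, then FIFO delivers them all in $O(\log N)$ steps with high probability, see~\cite{Leighton92}.

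The same time can be reached with queues of constant size if the protocol is designed for this purpose. This was shown by Pippenger~\cite{Pippenger84}, for a variant of the network, and by Ranade~\cite{Ranade91}, whose switches keep packets sorted with the help of ghost messages. A simpler algorithm was given by Maggs and Sitaraman~\cite{MS99}, and continuous arrivals were treated by Broder, Frieze and Upfal~\cite{BFU01}. Protocols that drop packets are also tractable~\cite{DS97, KS83}.

Much less is known about the plain protocol, in which a switch sends its first packet whenever the next queue has room. Maggs and Sitaraman~\cite{MS99} proved that such a greedy protocol routes \emph{one} packet per input in $O(\log N)$ steps, provided that the queue size is a large enough constant. They asked how long a fully loaded butterfly takes with FIFO queues of constant size. The only upper bound that we know of is $O(N \log N)$, which expresses little more than the absence of deadlock, while the lower bound is $\Omega(\log N)$.

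The same system appears in the switching literature as the buffered banyan, or delta, network. There the main quantity is the throughput obtained when the inputs always have packets to send. It has been studied by simulation and by approximations that neglect some or all of the dependence between queues~\cite{DJ81, Jenq83, Koppelman95}. These approximations give no guarantee as the number of stages grows.

\subsection{High-level description of the difficulty}

A full queue stops the switch in front of it, whose own two queues then fill up, and so on backwards. This effect is known as tree saturation~\cite{PN85}. In this way a single congested output can stop all $N$ inputs. Each output is congested only for a short time, but if the outputs were congested one after the other, the total time would be of order $N$ or more. With one packet per input this does not happen, because queues seldom fill up. In the fully loaded case, a typical queue receives enough packets to be filled many times.

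What prevents the outputs from taking turns is flow conservation. A large group of switches sends almost the same number of packets into each of the two halves of the network that lie ahead of it. A half that is not congested passes its packets on, and so cannot save them to become congested later. The work consists in making this rigorous when congestion may start at any level, and may be created by very few packets.

\subsection{Mathematical model and results}

Our model only retains three features of the plain protocol: queues are bounded, decisions do not use destination bits before they are needed, and a switch does not stay idle when its packet has a free way ahead. No fairness between the two queues of a switch is assumed. Details are given in Section~\ref{sec:model}.

We prove that, with high probability, the time during which a switch is occupied is at most $2^{O(\sqrt{\log N})}$ times one plus the traffic offered to it and to the switches ahead of it on a route (Theorem~\ref{thm:occupation}). It follows that the fully loaded butterfly is emptied in
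\[ 2^{O(\sqrt{\log N})} = N^{o(1)} \]
steps, and that the saturation throughput per input is at least $2^{-O(\sqrt{\log N})}$ (Theorem~\ref{thm:main}). This rules out any polynomial slowdown and answers the question of~\cite{MS99} up to a factor $N^{o(1)}$. It does not give the exact order, which we expect to be $\log N$ for FIFO (Conjecture~\ref{conj}).

Two ingredients of the proof are classical. The first is to reveal destination bits only when the protocol uses them, as is usual for non-predictive protocols~\cite{Leighton92}. The second is to count sets of packets that line up along a path, as in the delay sequence arguments of~\cite{Aleliunas82, MS99, Upfal84}. We use such a count only on short paths. The main step is an induction that doubles the depth of the network, and in which progress is measured by the smallest of a family of cumulative flows.

\subsection{Organization of the paper}

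Section~\ref{sec:model} defines the model, states the results and reduces them to Lemmas~\ref{lemma:base} and~\ref{lemma:doubling}. These two lemmas are established in Sections~\ref{sec:base} and~\ref{sec:doubling}. Section~\ref{sec:extensions} describes what remains open.

\section{Model description and main result} \label{sec:model}

\subsection{Network}

The nodes of the butterfly are the pairs $(\ell, z)$ with $0 \leq \ell \leq n$ and $z \in \{0,1\}^n$, and $\ell$ is the \emph{level} of the node. Nodes of level $0$ are inputs and nodes of level $n$ are outputs. For $\ell < n$, the two \emph{successors} of $(\ell, z)$ are the nodes $(\ell+1, z')$ such that $z'$ agrees with $z$ outside coordinate $\ell+1$. Paths always go from a node to a successor. If there is a path with $d \geq 0$ edges from $x$ to $y$, then $y$ is a \emph{descendant} of $x$ at distance $d$, and $x$ is an \emph{ancestor} of $y$. The route of a packet with source $\sigma$ and destination $\omega$ visits the nodes
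\[ (\ell, \, \omega_1 \cdots \omega_\ell \, \sigma_{\ell+1} \cdots \sigma_n), \qquad 0 \leq \ell \leq n. \]

\subsection{Protocols}

Each step $t = 1, 2, \ldots$ has three phases.
\begin{enumerate}
\item \emph{Injection.} New packets may be placed at the inputs.
\item \emph{Reading.} Each node may read some of the packets that it holds. Reading a packet at level $\ell < n$ discloses bit $\ell+1$ of its destination, and the packet then \emph{becomes bound for} the corresponding successor. Reading a packet at an output discloses nothing. A packet remains read until it leaves the node.
\item \emph{Forwarding.} Some read packets leave their nodes. Each of them arrives, unread, at the node for which it is bound, or is delivered if it was at an output.
\end{enumerate}
A node is \emph{occupied at step $t$} if it holds a packet at the end of the reading phase of this step. Throughout the paper we make the following assumptions.
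\begin{itemize}
\item[(A1)] \emph{Bounded queues.} No node ever holds more than $q$ packets, where $q \leq n^2$.
\item[(A2)] \emph{No prediction.} Destinations are independent and uniform. Every decision to inject, read or forward is a function of the earlier decisions, of the bits disclosed so far, and of auxiliary randomness independent of the destinations.
\item[(A3)] \emph{Greediness.} At the end of each reading phase, every occupied node holds a read packet. If a node holds a read packet bound for an unoccupied node, or if it is an occupied output, then at least one packet leaves it during this step.
\end{itemize}
The initial state is arbitrary, the undisclosed bits of its packets being independent and uniform. Let $\cH_t$ be the history up to the end of step $t$, including the auxiliary randomness. By (A2), at any moment the undisclosed bits are independent and uniform given the history. In particular, given $\cH_t$, the evolution after step $t$ again satisfies (A1)--(A3).

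\begin{remark}
Suppose that every edge ends in a FIFO queue of size $q_0 \geq 1$. A node reads its oldest packet, or the first packet of each of its two queues. It sends a read packet whenever one of them is bound for a queue that is not full, ties being broken in any non-predictive way. The queues of an unoccupied node are empty, so (A1)--(A3) hold with $q = 2 q_0$ as soon as $n^2 \geq 2q_0$. This covers both the setting of the question in~\cite{MS99} and the input-buffered banyan network.
\end{remark}

\subsection{Main result}

We consider two ways of feeding the network. In the \emph{batch problem}, the network is initially empty and every input has $m \geq 1$ packets to inject. These wait outside, and an input that has packets left to inject is occupied at every step. We write $T$ for the step at which the last packet is delivered. In the \emph{saturated problem}, every input is occupied at every step, and $Z(t)$ is the number of packets delivered during the first $t$ steps.

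\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that the following holds under \textnormal{(A1)--(A3)}.
\begin{enumerate}
\item[(a)] In the batch problem, for every $m \geq 1$,
\[ \P \left( T \leq m \, 2^{C \sqrt n} \right) \geq 1 - 4 N^{-2}. \]
\item[(b)] In the saturated problem, almost surely,
\[ \liminf_{t \to \infty} \frac{Z(t)}{N t} \geq 2^{-C \sqrt n}. \]
\end{enumerate}
\end{theorem}

Since $T \geq m/q$ and $Z(t) \leq qNt$, both bounds are optimal up to a factor $N^{o(1)}$. The fully loaded case is $m = n$.

We derive Theorem~\ref{thm:main} from an estimate that holds for any pattern of injections. Let $I$ be an interval of steps and $x$ a node. We write $W(x, I)$ for the number of steps of $I$ at which $x$ is occupied. We write $f(x, I)$ for the number of packets injected at an input during $I$, averaged over the inputs that are ancestors of $x$. The descendants of $x$ at a given level all have the same input ancestors. Hence the quantity
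\[ F(x, I) = \sum_{y \in \pi} f(y, I), \]
where $\pi$ is a path from $x$ to an output, does not depend on $\pi$. It is additive in $I$, and
\begin{equation} \label{eq:monotone}
f(y, I) \leq F(y, I) \leq F(x, I) \quad \text{for every descendant $y$ of $x$.}
\end{equation}

From now on, ``$n$ large'' means that $n$ exceeds an absolute constant.

\begin{theorem} \label{thm:occupation}
Let $n$ be large and $K_* = 2^{\lceil 140 \sqrt n \rceil}$. With probability at least $1 - N^{-2}$,
\[ W(x, I) \leq K_* \big( 1 + F(x, I) \big) \]
for every node $x$ and every interval $I \subset \{1, \ldots, N\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:occupation}]
By (A3), a packet leaves every occupied node of maximal level. Thus $T \leq (n+1) m N$ in (a), and the limit inferior in (b) is at least $1/((n+1)N)$. Adjusting $C$, we may therefore assume that $n$ is large, and in particular that $(n+1) K_* \leq N/4$.

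Cut time into consecutive windows of $N$ steps. Say that a window \emph{fails} if the bound of Theorem~\ref{thm:occupation} is violated for some node and some interval contained in it. Given the past, each window fails with probability at most $N^{-2}$.

(a) Let $H = 5(n+1)(n+2) K_* m$ and $M = \lceil H/N \rceil$. By Markov's inequality, with probability at least $1 - 4N^{-2}$, at most $M/4$ of the first $M$ windows fail. The failing windows then contain at most $H/2$ steps: there are none if $M < 4$, and $MN/4 \leq H/3$ if $M \geq 4$. Suppose that in addition some packet is not delivered by step $H$. At each of the first $H$ steps, one of the $n+1$ nodes of its route is occupied. Since $F(x, \{1, \ldots, H\}) \leq (n+1) m$ for every $x$, summing over the windows that do not fail gives
\[ \frac{H}{2} \leq (n+1) K_* \big( M + (n+1) m \big) \leq \frac{H}{4} + (n+1)(n+2) K_* m = \frac{H}{4} + \frac{H}{5}, \]
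which is absurd.

(b) In a window $I$ that does not fail, every input $x$ satisfies $F(x, I) \geq N/K_* - 1 \geq N/(2K_*)$. The average of $F(x, I)$ over the inputs is $(n+1)/N$ times the total number of injections during $I$. So at least $N^2 / (2(n+1)K_*)$ packets are injected during $I$. By the strong law for bounded martingale differences, the upper density of failing windows is almost surely at most $N^{-2} \leq 1/2$. As the network holds a bounded number of packets, the limit inferior is at least $1/(4(n+1)K_*)$.
\end{proof}

\subsection{Reduction to two lemmas}

Theorem~\ref{thm:occupation} is proved by induction on the distance from which congestion is allowed to come. Let
\[ g = 12 \lceil \sqrt n \, \rceil. \]

\begin{definition}
A node is \emph{jammed} at step $t$ if it is the first node of a path with $g$ edges whose nodes are all occupied at step $t$. The step $t$ is \emph{$d$-clear for $x$} if no descendant of $x$ at distance exactly $d$ is jammed at step $t$. We write $W_d(x, I)$ for the number of steps of $I$ that are $d$-clear for $x$ and at which $x$ is occupied.
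\end{definition}

For integers $d \geq 0$ and $K \geq 1$, let $\cE(d, K)$ be the event that
\[ W_{d'}(x, I) \leq K \big( 1 + F(x, I) \big) \]
for all $0 \leq d' \leq d$, all nodes $x$ and all intervals $I \subset \{1, \ldots, N\}$. The first lemma gives a bound that is exponential in $d$.

\begin{lemma} \label{lemma:base}
For $n$ large and every $d \geq 0$, the event $\cE(d, 7 n^3 2^{d+g})$ has probability at least $1 - N^{-3}$.
\end{lemma}

The second lemma shows that doubling $d$ only costs a factor $2^{O(\sqrt d)}$.

\begin{lemma} \label{lemma:doubling}
For $n$ large, $\sqrt n \leq d \leq n$ and $K \geq 1$,
\[ \P \left( \cE(d, K) \setminus \cE \big( 2d, \, 2^{36 \lceil \sqrt d \, \rceil} K \big) \right) \leq 2 N^{-3}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:occupation} from the two lemmas]
Let $d_j = 2^j \lceil \sqrt n \, \rceil$. Apply Lemma~\ref{lemma:base} with $d_0$, and then Lemma~\ref{lemma:doubling} with each $d_j \leq n$ in turn. Outside an event of probability at most $(2n+1) N^{-3} \leq N^{-2}$, we obtain $\cE(n+1, K)$ with
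\[ \log_2 K = \log_2 (7n^3) + 13 \lceil \sqrt n \, \rceil + 36 \sum_{j \,:\, d_j \leq n} \big\lceil \sqrt{d_j} \, \big\rceil \leq \left( 13 + \frac{36}{1 - 2^{-1/2}} \right) \sqrt n + O(\log n). \]
This is at most $140 \sqrt n$ for $n$ large. No node has a descendant at distance $n+1$, so $W_{n+1} = W$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:base}} \label{sec:base}

We first show that groups of nodes split their traffic evenly, and deduce a bound on the traffic through each node. Both estimates are used again in Section~\ref{sec:doubling}.

\subsection{Layers and counters}

A \emph{layer} is a set of nodes of the form
\[ \Lambda = \big\{ (\ell, u \zeta \alpha) : \zeta \in \{0,1\}^{k - \ell} \big\}, \]
where $0 \leq \ell \leq k \leq n$, $u \in \{0,1\}^\ell$ and $\alpha \in \{0,1\}^{n-k}$. There are at most $(n+1)^2 N$ layers. If $\ell < k$, the two \emph{children} of $\Lambda$ are obtained by replacing $(\ell, u)$ with $(\ell+1, u0)$ or $(\ell+1, u1)$. Each child has $|\Lambda|/2$ nodes. Every node of $\Lambda$ has one successor in each child, and both predecessors of a node of a child belong to $\Lambda$.

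Let $B_y(t)$ be the number of packets that have become bound for the node $y$ by the end of step $t$, and $R_y(t)$ the number of packets that have been read at $y$ by then. By convention, an injected packet becomes bound for its input when it is injected. Packets that are initially at $y$ or bound for $y$ are counted in $B_y(0)$, and those that are initially read at $y$ are counted in $R_y(0)$. A packet counted by $B_y$ and not by $R_y$ is at $y$ or at one of its predecessors, so that
\begin{equation} \label{eq:stock}
0 \leq B_y(t) - R_y(t) \leq 3q.
\end{equation}
We write $b_\Lambda$ and $r_\Lambda$ for the averages of $B_y$ and $R_y$ over $y \in \Lambda$. For $I = \{s+1, \ldots, t\}$ we write $B_y(I) = B_y(t) - B_y(s)$, and likewise for the other counters.

\subsection{Balance between the two children}

Let $\cB$ be the event that
\begin{equation} \label{eq:balance}
\big| b_{\Lambda'}(I) - r_\Lambda(I) \big| \leq 4 \sqrt{\frac{n \, r_\Lambda(I)}{|\Lambda|}}
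\end{equation}
for every layer $\Lambda$, every child $\Lambda'$ of $\Lambda$ and every interval $I \subset \{1, \ldots, N\}$.

\begin{lemma} \label{lemma:balance}
For $n$ large, $\P(\cB) \geq 1 - N^{-3}$.
\end{lemma}

\begin{proof}
List the bits disclosed at the nodes of $\Lambda$ from step $1$ onwards, in order of disclosure. Simultaneous readings are ordered before their results are seen, and the list is completed with independent bits if it is finite. By (A2), this is a sequence of independent fair bits. At most $qN^2 \leq N^3$ of them are disclosed during the first $N$ steps.

By Hoeffding's inequality~\cite{Hoeffding63}, the number of ones among $\nu$ independent fair bits differs from $\nu/2$ by more than $2\sqrt{n\nu}$ with probability at most $2 \exp(-8n)$. There are at most $N^6$ blocks of consecutive terms among the first $N^3$. So, outside an event of probability at most $2 (n+1)^2 N^7 \exp(-8n) \leq N^{-3}$, no such deviation occurs for any block and any layer.

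The bits disclosed in $\Lambda$ during $I$ form a block of length $\nu = |\Lambda| r_\Lambda(I)$, and exactly $|\Lambda| b_{\Lambda'}(I)/2$ of them point to $\Lambda'$. Dividing by $|\Lambda|/2$ gives~\eqref{eq:balance}.
\end{proof}

\subsection{Control of the traffic through a node}

\begin{lemma} \label{lemma:load}
Let $n$ be large and assume that $\cB$ holds. For every node $y$ and every interval $I \subset \{1, \ldots, N\}$, each of $B_y(I)$, $R_y(I)$ and the number of packets leaving $y$ during $I$ is at most $2 f(y, I) + 7 n^3$.
\end{lemma}

\begin{proof}
A packet that is read at $y$ or leaves $y$ during $I$ either becomes bound for $y$ during $I$, or is at $y$ or at a predecessor of $y$ just before $I$. The three quantities are therefore at most $B_y(I) + 3q$.

Let $\ell$ be the level of $y$. For $j \leq \ell$, the ancestors of $y$ at level $j$ form a layer $\Lambda_j$ with $2^{\ell - j}$ nodes, and $\Lambda_{j+1}$ is a child of $\Lambda_j$. Put $\beta_j = b_{\Lambda_j}(I)$ and $\beta = 3q + \max_j \beta_j$. Then $\beta_0 = f(y, I)$ and $\beta_\ell = B_y(I)$. By~\eqref{eq:stock} we have $r_{\Lambda_j}(I) \leq \beta_j + 3q$, so that~\eqref{eq:balance} yields
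\[ \beta_{j+1} \leq \beta_j + 3q + 4 \sqrt{n \beta} \, 2^{-(\ell - j)/2}. \]
Summing over $j$, we get
\[ \beta \leq f(y, I) + 3q(n+1) + 10 \sqrt{n \beta} \leq f(y, I) + 3q(n+1) + \frac{\beta}{2} + 50 n. \]
Since $q \leq n^2$, this gives $B_y(I) + 3q \leq \beta \leq 2 f(y, I) + 7n^3$.
\end{proof}

\subsection{Conclusion}

Assume that $\cB$ holds and let $d' \leq d$. Consider a step that is $d'$-clear for $x$ and at which $x$ is occupied. Take a longest path of occupied nodes starting from $x$. It has fewer than $d' + g$ edges, since otherwise its node at distance $d'$ from $x$ would be jammed. By (A3), a packet leaves its last node during this step.

Thus $W_{d'}(x, I)$ is at most the total number of departures during $I$ from the descendants of $x$ at distance less than $d + g$. There are fewer than $2^{d+g}$ such nodes. By Lemma~\ref{lemma:load} and~\eqref{eq:monotone}, each has at most $7n^3 (1 + F(x, I))$ departures. Together with Lemma~\ref{lemma:balance}, this proves Lemma~\ref{lemma:base}. \qed

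\section{Proof of Lemma~\ref{lemma:doubling}} \label{sec:doubling}

Fix $d$ and $K$ as in the lemma, and set
\begin{equation} \label{eq:parameters}
h = 12 \lceil \sqrt d \, \rceil, \qquad \delta = 2^{-h/4}, \qquad \eta = \frac{\delta}{8n}, \qquad \Delta = 5 \cdot 4^h K.
\end{equation}
Since $\sqrt n \leq d \leq n$, for $n$ large we have $h \leq d$ and $h \leq g$. Moreover $1/\delta \geq 2^{3 n^{1/4}}$, so $1/\delta$ exceeds any fixed power of $n$. We use this without further comment.

The plan is as follows. Ahead of a node $x$ we place a family of disjoint butterflies of depth $h$, called cells. The event $\cE(d, K)$ controls the network both in front of the cells and behind them. We show that a cell can seldom be jammed without receiving $\delta$ new packets per row. By flow conservation, every other cell then has to catch up with it. So the smallest cumulative flow into a cell keeps increasing, and this can only go on for a limited time.

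\subsection{Cells and epochs} \label{sub:cells}

We have to bound $W_{d+p}(x, I)$ for $1 \leq p \leq d$. Fix $p$ and $x = (i, z)$, and let $k = i + p + h$. If $k > n$, then no descendant of $x$ at distance $p$ is ever jammed, because $g \geq h$. In this case $W_{d+p}(x, I) \leq W_p(x, I)$, and $\cE(d, K)$ already gives the required bound. We therefore assume that $k \leq n$. In particular $p + 1 \leq n$ and $h + 1 \leq n$.

For a binary word $u$ of length $|u| \leq p$, consider the layer
\[ \Lambda_u = \big\{ (i + |u|, \, z_1 \cdots z_i \, u \, \zeta \, z_{k+1} \cdots z_n) : \zeta \in \{0,1\}^{p + h - |u|} \big\}, \]
and write $b_u$ and $r_u$ for its counters. We have $x \in \Lambda_\emptyset$, and for $|u| < p$ the children of $\Lambda_u$ are $\Lambda_{u0}$ and $\Lambda_{u1}$. For $w \in \{0,1\}^p$, the \emph{cell} $\Gamma_w$ consists of the $2^h$ nodes of $\Lambda_w$ and of their descendants up to level $k$. We say that $\Gamma_w$ is \emph{jammed} if some node of $\Lambda_w$ is jammed. The following facts can be read off the coordinates.
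\begin{itemize}
\item[(F1)] A route that meets $\Gamma_w$ enters it through $\Lambda_w$ and stays in it up to level $k$.
\item[(F2)] If no cell $\Gamma_w$ with $w$ extending $u$ is jammed at some step, then this step is $(p - |u|)$-clear for every node of $\Lambda_u$.
\item[(F3)] A step that is $(d+p)$-clear for $x$ is $(d - a)$-clear for every node of a cell at level $i + p + a$, where $0 \leq a \leq h$.
\end{itemize}
For (F3), note that the nodes of level $k$ in the cells are descendants of $x$, and that $i + p + d \geq k$.

Fix also an integer $s$ with $0 \leq s < N$. A step $t > s$ is called \emph{counted} if it is $(d+p)$-clear for $x$ and $x$ is occupied at step $t$. Let
\[ L = 3 n^2 \Delta, \qquad J = 14 n^4 / \delta. \]
Put $t_0 = s$ and, for $j \geq 1$, let $t_j$ be the $(jL)$-th counted step, or $\infty$ if there is none. These are stopping times. The steps $t$ with $t_j < t \leq t_{j+1}$ form \emph{epoch $j$}.

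\subsection{First estimate: few packets seldom jam a cell}

A packet is \emph{new for $\Gamma_w$} in epoch $j$ if it becomes bound for a node of $\Lambda_w$ after step $t_j$. Epoch $j$ is \emph{bad} if it contains a step $t$ such that, for some $w \in \{0,1\}^p$,
\begin{itemize}
\item $b_w(t) - b_w(t_j) < \delta$, and
\item there is a path $y_0, \ldots, y_h$ with $y_0 \in \Lambda_w$, each node of which holds a packet new for $\Gamma_w$ at the end of the reading phase of step $t$.
\end{itemize}

\begin{lemma} \label{lemma:bad}
On the event $\{t_j < \infty\}$, the conditional probability given $\cH_{t_j}$ that epoch $j$ is bad is at most $1/16$.
\end{lemma}

\begin{proof}
Fix $w$ and let $X = \delta 2^h = 2^{3h/4}$. Consider the first $X$ packets new for $\Gamma_w$, in the order in which they become bound for $\Lambda_w$. Let $\xi_1, \ldots, \xi_X \in \{0,1\}^h$ be the bits $i+p+1, \ldots, k$ of their destinations. If there are fewer than $X$ such packets, complete the list with independent uniform words. When a packet joins the list, these bits of its destination are undisclosed. They are uniform given the history up to this moment and the complete words of the earlier packets. Hence $\xi_1, \ldots, \xi_X$ are independent and uniform given $\cH_{t_j}$.

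Suppose that the epoch is bad because of $w$, and let $\gamma \in \{0,1\}^h$ list the directions taken by the path. The packets at $y_0, \ldots, y_h$ are distinct and are among the first $X$ new ones. The word of the packet at $y_a$ agrees with $\gamma$ in its first $a$ bits. Keeping only the indices $a \geq 3h/4$, and summing over $\gamma$ and over the choices of packets, we bound the probability of this event by
\[ 2^h \prod_{a = 3h/4}^{h} X 2^{-a} = 2^h \prod_{a=0}^{h/4} 2^{-a} \leq 2^{h - h^2/32}. \]
There are $2^p$ choices of $w$. As $p, h \leq d$ and $h^2 \geq 144 d$, the total is at most $2^{-5d/2} \leq 1/16$.
\end{proof}

Whether epoch $j$ is bad is determined by $\cH_{t_{j+1}}$. So any given $J/2$ epochs are all bad with probability at most $16^{-J/2}$. The probability that at least $J/2$ of the epochs $0, \ldots, J-1$ are bad is therefore at most $2^J 16^{-J/2} = 2^{-J}$. Let $\cG$ be the event that, for every choice of $x$, $p$ and $s$ as in Section~\ref{sub:cells}, fewer than $J/2$ of these epochs are bad. Then
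\begin{equation} \label{eq:G}
\P(\cG) \geq 1 - n(n+1) N^2 2^{-J} \geq 1 - N^{-3}.
\end{equation}

The rest of the proof is deterministic. We assume that $\cB$, $\cG$ and $\cE(d, K)$ hold. Until the last paragraph of this section, we also fix an interval $I = \{s+1, \ldots, s'\} \subset \{1, \ldots, N\}$ such that
\begin{equation} \label{eq:small}
F(x, I) \leq n^4.
\end{equation}

\subsection{Second estimate: layers with no jam ahead pass their packets on}

The event $\cE(d, K)$ is only useful at nodes $y$ for which $F(y, I)$ is not too large. Call $y$ \emph{light} if $1 + F(y, I) \leq 4^h$, and \emph{heavy} otherwise. By~\eqref{eq:monotone}, descendants of light nodes are light. By Lemma~\ref{lemma:load} and $\cE(d, K)$, a light node $y$ satisfies
\begin{equation} \label{eq:light}
\#\{\text{departures from $y$ during $I$}\} \leq 3 \cdot 4^h, \qquad W_{d'}(y, I) \leq 4^h K \quad (d' \leq d).
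\end{equation}

Let $x'$ be a descendant of $x$ at level $k$, and let $y$ be uniform in $\Lambda_u$. Consider the terms of the sum that defines $F(y, I)$. Each term of level at most $k$ has mean $f(x', I)$, because its mean gives equal weights to the input ancestors of $x'$. Each term of level greater than $k$ equals the corresponding term of $F(x, I)$. Thus~\eqref{eq:small} implies
\begin{equation} \label{eq:averages}
\frac{1}{|\Lambda_u|} \sum_{y \in \Lambda_u} f(y, I) \leq n^4, \qquad \frac{1}{|\Lambda_u|} \sum_{y \in \Lambda_u} F(y, I) \leq (n+1) n^4.
\end{equation}
By Markov's inequality, the proportion of heavy nodes in $\Lambda_u$ is at most $2n^5 4^{-h}$. This is less than $2^{-h-1}$, so the layers $\Lambda_u$ with $|u| = p-1$, which have $2^{h+1}$ nodes, contain no heavy node. Hence \emph{all nodes of the cells, and all their predecessors, are light}.

\begin{lemma} \label{lemma:flush}
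Let $1 \leq |v| \leq p$ and $s \leq \tau < \tau' \leq s'$. Assume that there are at least $\Delta$ steps in $\{\tau+1, \ldots, \tau'\}$ at which no cell $\Gamma_w$ with $w$ extending $v$ is jammed. Then
\[ r_v(\tau') \geq b_v(\tau) - \eta. \]
\end{lemma}

\begin{proof}
Let $y \in \Lambda_v$ have two light predecessors, so that $y$ is light as well. Suppose that a packet is counted in $B_y(\tau)$ but not in $R_y(\tau')$. At each of the $\Delta$ steps, this packet is either at $y$, or still at a fixed predecessor $y^-$ of $y$, where it is read and bound for $y$. By (A3), at each of these steps either $y$ is occupied or some packet leaves $y^-$. These steps are $(p - |v|)$-clear for $y$ by (F2), so~\eqref{eq:light} gives $\Delta \leq 4^h K + 3 \cdot 4^h$. This contradicts~\eqref{eq:parameters}. Hence $R_y(\tau') \geq B_y(\tau)$.

The other nodes $y \in \Lambda_v$ satisfy $R_y(\tau') \geq B_y(\tau) - 3q$ by~\eqref{eq:stock}. The parent layer is twice as large as $\Lambda_v$, and each of its nodes has one successor in $\Lambda_v$. So these nodes form a proportion at most $4n^5 4^{-h}$ of $\Lambda_v$. Since $12 q n^5 4^{-h} \leq \eta$, averaging over $y$ gives the result.
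\end{proof}

\subsection{Control of the slowest cell}

By Lemma~\ref{lemma:load} and~\eqref{eq:averages}, both $b_u(I)$ and $r_u(I)$ are at most $2n^4 + 7n^3 \leq 3n^4$. As $|\Lambda_u| \geq 2^h$, the balance~\eqref{eq:balance} shows that
\begin{equation} \label{eq:balance-small}
\big| b_{uc}(I') - r_u(I') \big| \leq 4 \sqrt{3 n^5} \, \delta^2 \leq \eta
\end{equation}
for $|u| < p$, $c \in \{0,1\}$ and every interval $I' \subset I$.

We now shift the counters so as to cancel the imbalances present at time $s$. Define $\kappa_\emptyset = 0$ and $\kappa_{uc} = \kappa_u + b_{uc}(s) - r_u(s)$, and put $\hat b_u = b_u - \kappa_u$ and $\hat r_u = r_u - \kappa_u$. These functions are non-decreasing. By~\eqref{eq:stock} and~\eqref{eq:balance-small}, for $s \leq t \leq s'$ they satisfy
\begin{equation} \label{eq:hat}
\hat r_u(t) \leq \hat b_u(t), \qquad \big| \hat b_{uc}(t) - \hat r_u(t) \big| \leq \eta.
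\end{equation}
Our measure of progress is the non-decreasing function
\[ \mu(t) = \min_{w \in \{0,1\}^p} \hat b_w(t). \]
Considering a word that attains the minimum at time $s$, we see that
\begin{equation} \label{eq:range}
\mu(s') - \mu(s) \leq 3 n^4.
\end{equation}

\begin{lemma} \label{lemma:progress}
If $t_{j+1} \leq s'$ and epoch $j$ is not bad, then $\mu(t_{j+1}) \geq \mu(t_j) + \delta/2$.
\end{lemma}

\begin{proof}
The epoch contains $L$ counted steps. Call such a step \emph{late} if it is not among the first $n\Delta$ of them.

\medskip
\noindent \textit{First step: old packets leave the cells.} Consider a packet which, at the end of step $t_j$, is in a cell $\Gamma_w$ or is bound for a node of $\Lambda_w$. Until it leaves level $k$, at each step one of two things happens. Either one of the $h+1$ nodes of its route in $\Gamma_w$ is occupied. Or the packet is still at a predecessor of $\Lambda_w$, bound for an unoccupied node, and then some packet leaves this predecessor. All these nodes are light. By (F3) and~\eqref{eq:light}, this can last for at most
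\[ (h+1) 4^h K + 3 \cdot 4^h < n \Delta \]
counted steps of the epoch. In view of (F1), every packet found in a cell at a late step is therefore new for this cell. Since $g \geq h$ and the epoch is not bad, we conclude that
\begin{equation} \label{eq:jam-pays}
\hat b_w(t) \geq \hat b_w(t_j) + \delta \geq \mu(t_j) + \delta \quad \text{if $\Gamma_w$ is jammed at a late step $t$.}
\end{equation}

\medskip
\noindent \textit{Second step: choice of a jammed cell.} By (F2), a step at which no cell is jammed is $p$-clear for $x$. So at most $W_p(x, I) \leq K(1 + n^4) \leq \Delta$ late steps are of this kind. This leaves at least $L - (n+1)\Delta \geq 2n^2 \Delta$ late steps at which some cell is jammed.

Fix any $w \in \{0,1\}^p$. We have to show that $\hat b_w(t_{j+1}) \geq \mu(t_j) + \delta/2$. For each of the steps $t$ just obtained, let $\rho(t)$ be the largest length of a common prefix of $w$ and the index of a cell jammed at step $t$. There are at most $p + 1 \leq n$ possible values, so one value $\rho$ is taken at more than $n\Delta$ steps. Let $\tau_0$ be the first of them, and let $\Gamma_{w'}$ be a cell jammed at step $\tau_0$ that attains this value. If $\rho = p$, then $w' = w$ and~\eqref{eq:jam-pays} concludes.

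Assume that $\rho < p$. For $0 \leq a \leq p - \rho$, let $u_a$ be the prefix of $w$ of length $\rho + a$. The word $u_0$ is also a prefix of $w'$. Applying~\eqref{eq:hat} along the prefixes of $w'$, and then~\eqref{eq:jam-pays}, we get
\begin{equation} \label{eq:upstream}
\hat r_{u_0}(\tau_0) \geq \hat b_{w'}(\tau_0) - n \eta \geq \mu(t_j) + \delta - n \eta.
\end{equation}

\medskip
\noindent \textit{Third step: the cell $\Gamma_w$ catches up.} The epoch contains at least $n\Delta$ steps $t > \tau_0$ with $\rho(t) = \rho$. At these steps, no cell whose index extends $u_1$ is jammed. Let $\tau_a$ be the $(a\Delta)$-th of them. By~\eqref{eq:hat},
\[ \hat b_{u_1}(\tau_0) \geq \hat r_{u_0}(\tau_0) - \eta. \]
For $1 \leq a < p - \rho$, \eqref{eq:hat} and Lemma~\ref{lemma:flush} with $v = u_a$ give
\[ \hat b_{u_{a+1}}(\tau_a) \geq \hat r_{u_a}(\tau_a) - \eta \geq \hat b_{u_a}(\tau_{a-1}) - 2 \eta. \]
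Combining these inequalities with~\eqref{eq:upstream}, we obtain
\[ \hat b_w(t_{j+1}) \geq \hat r_{u_0}(\tau_0) - 2n\eta \geq \mu(t_j) + \delta - 3n\eta \geq \mu(t_j) + \frac{\delta}{2}. \qedhere \]
\end{proof}

\subsection{Conclusion}

Suppose that $t_J \leq s'$. Since $\cG$ holds, more than $J/2$ of the epochs $0, \ldots, J-1$ are not bad. Lemma~\ref{lemma:progress} and the monotonicity of $\mu$ then give $\mu(s') - \mu(s) \geq J\delta/4 > 3n^4$, contrary to~\eqref{eq:range}. So $I$ contains fewer than $JL$ counted steps, that is,
\begin{equation} \label{eq:short}
W_{d+p}(x, I) < JL = 210 \, n^6 \, 2^{9h/4} K \leq 2^{3h} K.
\end{equation}

It remains to remove the restriction~\eqref{eq:small}. A single step contributes at most $(n+1) q \leq 2n^3$ to $F(x, \cdot)$. Given any interval $I \subset \{1, \ldots, N\}$, cut it from left to right into maximal intervals that satisfy~\eqref{eq:small}. Each piece except the last contributes at least $n^4 - 2n^3 \geq 1$ to $F(x, I)$, so there are at most $1 + F(x, I)$ pieces. Applying~\eqref{eq:short} to each of them gives
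\[ W_{d+p}(x, I) \leq 2^{3h} K \big( 1 + F(x, I) \big). \]
We have shown that $\cB \cap \cG \cap \cE(d, K) \subset \cE(2d, 2^{3h} K)$. Since $3h = 36 \lceil \sqrt d \, \rceil$, Lemma~\ref{lemma:doubling} follows from Lemma~\ref{lemma:balance} and~\eqref{eq:G}. \qed

\section{Possible extensions} \label{sec:extensions}

\subsection{Sharpening Theorem~\ref{thm:main}}

Theorem~\ref{thm:main} is an asymptotic statement. Its constants have not been optimized, and they make it uninformative at the sizes of real networks. For FIFO, the natural guess for the complete answer to the question of~\cite{MS99} is the following statement, which we have not proved.

\begin{conjecture} \label{conj}
With FIFO queues of a large enough constant size, the batch problem is completed in $O(m + \log N)$ steps with high probability, and the saturation throughput per input is bounded below independently of $N$.
\end{conjecture}

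The exponent $\sqrt n$ comes from Lemma~\ref{lemma:bad}. Our bound on the probability that few packets fill a path across a given cell is $2^{h - h^2/32}$, and it has to beat the number of cells, which can be $2^d$. This forces $h$ to be of order $\sqrt d$, and the progress guaranteed in an epoch is then exponentially small in $h$. Even without this loss, each of the $O(\log n)$ doublings would cost a power of $n$. Conjecture~\ref{conj} thus seems to require a different induction.

\subsection{Role of the queueing discipline}

Assumptions (A1)--(A3) allow a node to starve one of its two queues, and to decide which one by looking at the state of the whole network. They also allow it to wait whenever the next node is occupied, however short the queue there. We do not know whether some protocol in this class needs more than a power of $\log N$ steps on the fully loaded butterfly. If one does, then any polylogarithmic bound for FIFO must use a property that we have ignored, such as the fair sharing of a node between its two queues.

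\end{document}
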